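\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\wh{\widehat}
\def\ov{\overline}
\def\bp{\mathbf{p}}
\def\bm{\mathbf{m}}
\def\bx{\mathbf{x}}
\def\bX{\mathbf{X}}
\def\fm{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\Vol{\mathrm{Vol}}
\def\diam{\mathrm{diam}}
\def\sph{\mathrm{sph}}

\title{The Hausdorff measure of the Brownian sphere is\\ $3\Gamma(1/4)^8/(32\pi^2)$ times its volume measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall showed that the Hausdorff measure of the Brownian sphere in the gauge $r^4\log\log(1/r)$ is proportional to the volume measure, with an unknown constant. We prove that this constant is $3\Gamma(1/4)^8/(32\pi^2)$. The proof gives a sharp law of the iterated logarithm for the volume of balls, and shows that the same law holds for the largest volume of a set of given diameter containing a typical point.
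\end{abstract}

\section{Introduction}

The Brownian sphere is the random compact metric space that describes large random planar maps at the scale of their diameter \cite{Uniqueness,Mie-Acta}. We denote it by $(\bm_\infty,D)$. It carries a probability measure $\Vol$, called the volume measure, which is the limit of the uniform measure on vertices. We use the standard normalization, in which graph distances in a quadrangulation with $n$ faces are divided by $(8n/9)^{1/4}$.

The Hausdorff dimension of $\bm_\infty$ is $4$ \cite{Invent}. Much more precisely, let $m^h$ be the Hausdorff measure with gauge
$$h(r)=r^4\log\log(1/r),\qquad 0<r<1/4.$$
Le Gall \cite{LG} proved that $m^h=\kappa\,\Vol$ almost surely, for a deterministic $\kappa\in(0,\infty)$. The constant comes from a zero-one law. No numerical bound on it is given in \cite{LG}, where its computation is described as seemingly hopeless. The purpose of this paper is to compute it. We also treat the spherical measure $m^h_\sph$, which is defined like $m^h$ but using only coverings by balls.

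\begin{theorem}\label{main}
Almost surely, for all Borel sets $A\subset\bm_\infty$,
$$m^h(A)=m^h_\sph(A)=\frac{3\,\Gamma(1/4)^8}{32\,\pi^2}\;\Vol(A).$$
\end{theorem}

Thus $\kappa\approx283.6$. If graph distances are divided by $n^{1/4}$ instead, the constant becomes $\Gamma(1/4)^8/(12\pi^2)$.

The difficulty in finding $\kappa$ is that $m^h$ allows coverings by arbitrary sets. One has to know how large the volume of a set of diameter $2r$ can be, and such a set need not lie in a ball of radius $r$. Our second result solves this isodiametric problem to the required accuracy. Write $B(x,r)$ for the closed ball with center $x$ and radius $r$, and set
\begin{equation}\label{def-Psi}
\Psi(x,r):=\sup\big\{\Vol(F): F\subset\bm_\infty\hbox{ closed},\ x\in F,\ \diam(F)\leq 2r\big\},\qquad
\lambda_*:=\frac{3\,\Gamma(1/4)^8}{512\,\pi^2}.
\end{equation}

\begin{theorem}\label{LIL}
Almost surely, for $\Vol$-almost every $x\in\bm_\infty$,
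$$\limsup_{r\downarrow0}\frac{\Vol(B(x,r))}{h(r)}=\limsup_{r\downarrow0}\frac{\Psi(x,r)}{h(r)}=\frac1{\lambda_*}.$$
\end{theorem}

In \cite{LG}, the first limsup is shown to lie between two unspecified positive constants. The analog of the theorem of \cite{LG} for the boundary of the Brownian disk is due to Metz-Donnadieu \cite{MD}. Bounds on the volumes of all balls of the Brownian sphere, up to polylogarithmic factors, appear in \cite{AKKM}, and volumes of balls in Liouville quantum gravity are studied in \cite{AFS}. Exact multiplicative constants have been found for the Hausdorff measures of level sets of linear Brownian motion \cite{Perkins} and of the Brownian tree \cite{Duhalde}. In these two cases, a set of diameter $2r$ is contained in a ball of radius $r$ of the ambient line or tree. We know of no earlier evaluation of the constants in Theorems \ref{main} and \ref{LIL}.

Here is an outline of the argument. The number $\lambda_*$ is the threshold for exponential moments of $r^{-4}\Vol(B(x,r))$. Summing the moment formulas of \cite{LG,LGW} leads to the equation $u''=4u^2+2\lambda\one_{(0,1)}$ on $(0,\infty)$, which has no nonnegative nonincreasing solution when $\lambda>\lambda_*$. This is read off from an elliptic integral (related integrals were used by Delmas \cite{Delmas} to study the range of the Brownian snake). Together with the independence of scales in the spine decomposition, which is already exploited in \cite{LG}, this gives the lower bound in Theorem \ref{LIL}.

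The upper bound has two ingredients. The first one is deterministic: in a planar graph, a set of diameter $2R$ is covered by a bounded number of balls of radius $R$, with no loss in the radius. This phenomenon was discovered by Chepoi, Estellon and Vax\`es \cite{CEV}, and we use the version in \cite{Balls}. The second ingredient, which is the main estimate of the paper, says that the volume of a union of $k$ nearby balls still has exponential moments up to $\lambda_*$, whatever the value of $k$ (Proposition \ref{multi}). Treating the balls separately would lose a factor $k$. We handle them together by means of Miermont's bijection \cite{Mie-Tess}, in which distances to the \emph{set} of centers become the labels of a map with $k$ faces. Such a map is made of boundedly many paths on which trees are grafted, and the threshold depends only on the trees. The idea of estimating probabilities for the Brownian sphere by counting labeled maps with several faces comes from \cite{Mie-Tess,Mie-Acta}. The zero-one law of \cite{LG} is not needed.

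Section \ref{sec:preli} collects the results that we use. The lower bound in Theorem \ref{LIL} is obtained in Section \ref{sec:balls}. Section \ref{sec:multi} contains the estimate for unions of balls, and Section \ref{sec:upper} derives from it the upper bound in Theorem \ref{LIL}. Theorem \ref{main} is then proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:preli}

\subsection{The Brownian snake and the Brownian sphere}

We keep the notation of \cite[Section 2]{LG}. Under the excursion measure $\N_x$ of the Brownian snake, the lifetime process $(\zeta_s)_{0\leq s\leq\sigma}$ follows It\^o's measure of positive excursions, normalized so that $\sigma$ has density $(2\sqrt{2\pi t^3})^{-1}$. Given $\zeta$, the label process $(\wh W_s)$ is Gaussian with mean $x$ and covariance $\min_{[s,s']}\zeta$ for $s\leq s'$. Its minimum is denoted by $W_*$. We let $\N_0^{(t)}=\N_0(\cdot\mid\sigma=t)$, and we write $\P=\N^{(1)}_0$ and $\E$ for the corresponding expectation. Multiplying labels by $c$, lifetimes by $c^2$ and time by $c^4$ maps $\N_x$ to $c^2\N_{cx}$, and $\N^{(t)}_0$ to $\N_0^{(c^4t)}$.

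The Brownian sphere is constructed under $\P$ as a quotient of $[0,1]$. The projection $\bp:[0,1]\to\bm_\infty$ is continuous, and $\Vol$ is the image of Lebesgue measure under $\bp$. In particular $\bm_\infty$ is connected and $\Vol$ has full support. For $s\leq t$,
\begin{equation}\label{Dbound}
D(\bp(s),\bp(t))\leq \wh W_s+\wh W_t-2\min_{[s,t]}\wh W.
\end{equation}
The point $\bx_*$ with minimal label satisfies $D(\bx_*,\bp(t))=\wh W_t-W_*$, so that
$$\Vol(B(\bx_*,r))=\mathcal V_r,\qquad\hbox{where }\ \mathcal V_r:=\int_0^\sigma\one_{\{\wh W_s-W_*\leq r\}}\,\dd s.$$

\begin{proposition}[{\cite[Propositions 4, 7 and 13]{LG}}]\label{known}
\leavevmode
\begin{itemize}
\item[\rm(i)] For each $t\in[0,1]$, the pointed spaces $(\bm_\infty,D,\Vol,\bp(t))$ and $(\bm_\infty,D,\Vol,\bx_*)$ are equal in law.
\item[\rm(ii)] There is a constant $C$ such that $\E[\mathcal V_r^2]\leq Cr^8$ for all $r>0$.
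\item[\rm(iii)] There is a constant $C$ such that, almost surely, $m^h\leq C\,\Vol$ on Borel sets.
\end{itemize}
\end{proposition}

\subsection{The spine decomposition and a moment recursion}

The next statement is \cite[Proposition 5]{LG}, and comes from \cite{Bessel}.

\begin{proposition}\label{spine}
Let $x>0$. Under $\N_x(\cdot\mid W_*=0)$, one can construct a nine-dimensional Bessel process $U$ started at $0$ and stopped at its last passage time $L_x$ at $x$, and a point measure $\sum_{i}\delta_{(t_i,\omega_i)}$, with the following properties. Given $U$, the point measure is Poisson with intensity
$$4\,\one_{\{t\leq L_x\}}\,\one_{\{W_*(\omega)>0\}}\,\dd t\,\N_{U_t}(\dd\omega).$$
The occupation measure of $\wh W$ is the sum of the occupation measures of the processes $\wh W(\omega_i)$.
\end{proposition}

Set $Y:=\int_0^\sigma\one_{\{\wh W_s\leq1\}}\dd s$ and, for $x>0$ and integers $p\geq1$,
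$$\psi_p(x):=\frac1{p!}\,\N_x\big(Y^p\,\one_{\{W_*>0\}}\big).$$
For a measurable function $g:(0,\infty)\to[0,\infty]$, define
\begin{equation}\label{Green-cont}
\mathcal Gg(x):=\frac27\Big(x^{-3}\int_0^x y^4g(y)\,\dd y+x^4\int_x^\infty y^{-3}g(y)\,\dd y\Big).
\end{equation}

\begin{lemma}\label{recursion}
We have $\psi_1=\mathcal G\one_{(0,1]}$, and $\psi_p=2\sum_{q=1}^{p-1}\mathcal G(\psi_q\psi_{p-q})$ for $p\geq2$.
\end{lemma}

\begin{proof}
Let $\xi$ be a nine-dimensional Bessel process started at $x$ under $\E_x$. The following formula is derived from \cite[Theorem 2.2]{LGW} in the proofs of \cite[Proposition 9 and Lemma 10]{LG}:
$$\psi_p(x)=2^{p-1}x^4\sum_\tau J_\tau(x).$$
Here the sum is over binary plane trees with $p$ leaves. For the tree with one leaf, $J_\tau(x)=\E_x[\int_0^\infty\xi_t^{-4}\one_{\{\xi_t\leq1\}}\dd t]$. If the two subtrees above the root of $\tau$ are $\tau_1$ and $\tau_2$, then $J_\tau(x)=\E_x[\int_0^\infty\xi_t^4J_{\tau_1}(\xi_t)J_{\tau_2}(\xi_t)\dd t]$. The Green function of $\xi$ is $\frac27y^8(x\vee y)^{-7}$, so that $x^4\E_x[\int_0^\infty\xi_t^{-4}g(\xi_t)\dd t]=\mathcal Gg(x)$. The lemma follows by summing over $\tau_1$ and $\tau_2$.
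\end{proof}

\subsection{Quadrangulations and labeled maps}\label{sec:quad}

All maps are planar and are rooted at a corner. Loops and multiple edges are allowed, and a cycle may have length $1$ or $2$. The set $\mathcal Q_n$ of quadrangulations with $n$ faces satisfies
\begin{equation}\label{Tutte}
\#\mathcal Q_n=\frac{2\cdot3^n}{(n+1)(n+2)}\binom{2n}{n}\sim\frac2{\sqrt\pi}\,12^n\,n^{-5/2}.
\end{equation}
Each $q\in\mathcal Q_n$ has $n+2$ vertices. Write $d_q$ for the graph distance on its vertex set $V(q)$, and set $\alpha_n:=(8n/9)^{1/4}$. Let $\bX(q)$ be the space $(V(q),d_q/\alpha_n)$ equipped with the uniform probability measure. If $Q_n$ is uniform on $\mathcal Q_n$, then
\begin{equation}\label{GHP}
\bX(Q_n)\longrightarrow(\bm_\infty,D,\Vol)
\end{equation}
in distribution for the Gromov-Hausdorff-Prokhorov topology. See \cite{Uniqueness,Mie-Acta}, and \cite[Theorem 7]{Disks} for the version with measures. Recall that a sequence converging in this topology can be embedded isometrically, together with its limit, in one compact metric space, so that the sets converge for the Hausdorff distance and the measures converge weakly.

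A \emph{labeled map} is a map $\fm$ with a function $\ell:V(\fm)\to\{1,2,\ldots\}$ that varies by at most $1$ along each edge. We use Miermont's bijection \cite[Section 2]{Mie-Tess} in the following form.

\begin{proposition}\label{bijection}
Let $q\in\mathcal Q_n$, let $x_1,\ldots,x_k\in V(q)$, and let $d_1,\ldots,d_k$ be nonnegative integers such that, for $i\neq j$,
\begin{equation}\label{delays}
|d_i-d_j|<d_q(x_i,x_j)\quad\hbox{and}\quad d_q(x_i,x_j)+d_i-d_j\hbox{ is even}.
\end{equation}
With these data one can associate a labeled map $(\fm,\ell)$ with $n$ edges and $k$ faces, drawn on the same sphere as $q$, so that the following holds.
\begin{itemize}
\item[\rm(i)] $V(\fm)=V(q)\setminus\{x_1,\ldots,x_k\}$, and $\ell(v)=\min_i(d_q(v,x_i)+d_i)$.
\item[\rm(ii)] The interior of each edge of $\fm$ lies in a face of $q$, and each face of $\fm$ contains exactly one $x_i$.
\item[\rm(iii)] Each labeled map comes from at most $2\,k!$ choices of $(q,(x_i),(d_i))$.
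\end{itemize}
\end{proposition}

In \cite{Mie-Tess}, the faces of $\fm$ are numbered, the delays $d_i$ and the labels are defined up to a common additive constant, and the correspondence between rooted objects is two-to-one. Our labels determine the additive constant, and forgetting the numbering accounts for the factor $k!$.

\subsection{Hausdorff measures and coverings by balls}

We set $h(0)=0$. The function $h$ is continuous and increasing on $[0,1/4)$. For $c\geq1$, we have $h(cr)\leq c^4h(r)$ when $cr<1/4$, and $h(cr)\sim c^4h(r)$ as $r\to0$. By definition,
$$m^h(A)=\lim_{\delta\downarrow0}\ \inf\Big\{\sum_i h(\diam(U_i)): A\subset\bigcup_iU_i,\ \diam(U_i)<\delta\Big\},$$
where the coverings are countable. Requiring the $U_i$ to be closed balls defines $m^h_\sph(A)$. Clearly
\begin{equation}\label{sph}
m^h\leq m^h_\sph\leq16\,m^h.
\end{equation}

The following is a special case of \cite[Theorem 2]{Balls}; see \cite{CEV,BT} for earlier results. \emph{There is an integer $k_0$ such that, for every family of pairwise intersecting balls in a finite planar graph, some set of at most $k_0$ vertices meets all balls of the family.} We transfer this fact to the Brownian sphere.

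\begin{lemma}\label{cover}
Almost surely, for every $\rho>0$, every subset of $\bm_\infty$ of diameter at most $2\rho$ is covered by $k_0$ closed balls of radius $\rho$.
\end{lemma}

\begin{proof}
By \eqref{GHP} and Skorokhod's representation theorem, we may assume that $\bm_\infty$ and spaces $\bX(q_n)$, $q_n\in\mathcal Q_n$, are embedded in a common compact space, and that the Hausdorff distance $\delta_n$ between $\bX(q_n)$ and $\bm_\infty$ tends to $0$. Let $F\subset\bm_\infty$ have diameter at most $2\rho$, and let $F_n$ be the set of vertices of $q_n$ within distance $\delta_n$ of $F$. The graph balls of radius $\lceil(\rho+\delta_n)\alpha_n\rceil$ centered at the vertices of $F_n$ intersect pairwise. Hence each of them contains one of $k_0$ vertices $y^n_1,\ldots,y^n_{k_0}$. Along a subsequence, each $y^n_i$ converges to a point $y_i\in\bm_\infty$, and the balls $B(y_i,\rho)$ cover $F$.
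\end{proof}

\section{Balls of large volume}\label{sec:balls}

This section gives the lower bound in Theorem \ref{LIL}.

\begin{proposition}\label{lower}
Almost surely, for $\Vol$-almost every $x$,
$$\limsup_{r\downarrow0}\frac{\Vol(B(x,r))}{h(r)}\geq\frac1{\lambda_*}.$$
\end{proposition}

Both here and in the next section, the constant $\lambda_*$ enters through the identity
\begin{equation}\label{elliptic}
\int_0^\infty\frac{\dd z}{\sqrt{\frac83z^3+4\lambda z}}
=\Big(\frac3{32\lambda}\Big)^{1/4}\int_0^\infty\frac{\dd t}{\sqrt{t^3+t}}
=\Big(\frac3{32\lambda}\Big)^{1/4}\,\frac{\Gamma(1/4)^2}{2\sqrt\pi}
=\Big(\frac{\lambda_*}\lambda\Big)^{1/4}.
\end{equation}
The first equality is the substitution $z=t\sqrt{3\lambda/2}$. The substitution $s=t^2$ then turns the integral in $t$ into one half of the beta integral with parameters $(1/4,1/4)$.

\begin{lemma}\label{blowup}
If $\lambda>\lambda_*$, then $\psi(x):=\N_x\big((e^{\lambda Y}-1)\one_{\{W_*>0\}}\big)$ is infinite for every $x>0$.
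\end{lemma}

\begin{proof}
Since $\psi=\sum_{p\geq1}\lambda^p\psi_p$, Lemma \ref{recursion} gives the identity
$$\psi=\mathcal G\big(\lambda\one_{(0,1]}+2\psi^2\big)$$
between functions with values in $[0,\infty]$. Suppose that $\psi$ is finite at one point. By \eqref{Green-cont}, it is then finite and continuous on $(0,\infty)$. Differentiating \eqref{Green-cont}, we find that $\psi$ is of class $C^1$ and that, for $x\neq1$,
$$\psi''(x)=12x^{-2}\psi(x)-2\lambda\one_{(0,1)}(x)-4\psi(x)^2.$$
The $C^1$ function $u(x):=\frac3{2x^2}-\psi(x)$ therefore satisfies
$$u''=4u^2+2\lambda\one_{(0,1)}\qquad\hbox{on }(0,\infty)\setminus\{1\}.$$
It is convex and bounded above at infinity, hence nonincreasing. It is also nonnegative: if $u(x_0)<0$, then $u''\geq4u(x_0)^2>0$ beyond $x_0$, which is incompatible with $u'\leq0$.

On $(0,1)$, the function $z:=u-u(1)$ satisfies $z''\geq4z^2+2\lambda$, $z'<0$ and $z>0$. Multiply the first inequality by $2z'$ and integrate over $[x,1]$. This gives $z'(x)^2\geq\frac83z(x)^3+4\lambda z(x)$. By \eqref{elliptic},
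$$1\leq\int_0^1\frac{-z'(x)\,\dd x}{\sqrt{\frac83z(x)^3+4\lambda z(x)}}\leq\Big(\frac{\lambda_*}\lambda\Big)^{1/4},$$
which contradicts $\lambda>\lambda_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Fix $\lambda>\lambda_*$ and $x>0$. We first work under $\N_x(\cdot\mid W_*=0)$, with the notation of Proposition \ref{spine}. Let $L_y$ be the last passage time of $U$ at $y\leq x$. For integers $n\geq1$ with $2^{-n}<x$, set
$$Y_n:=2^{4n}\sum_{i:\,L_{2^{-n-1}}\leq t_i<L_{2^{-n}}}\ \int_0^{\sigma(\omega_i)}\one_{\{\wh W_s(\omega_i)\leq2^{-n}\}}\,\dd s\ \leq\ 2^{4n}\,\mathcal V_{2^{-n}}.$$
The pieces of $U$ between the times $L_{2^{-n-1}}$ and $L_{2^{-n}}$ are independent, and have the same law after Brownian rescaling (this is also used in \cite[Lemma 16]{LG}). By the Poisson property and the scaling of the measures $\N_y$, the variables $Y_n$ are independent and identically distributed. The exponential formula shows that the conditional expectation of $e^{\lambda Y_n}$ given $U$ is
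$$\exp\Big(4\int_{L_{2^{-n-1}}}^{L_{2^{-n}}}2^{2n}\,\psi(2^nU_t)\,\dd t\Big),$$
which is infinite by Lemma \ref{blowup}. The probabilities of the independent events $\{e^{\lambda Y_n}>n\}$ thus have an infinite sum, and almost surely infinitely many of these events occur. Since $h(2^{-n})\sim2^{-4n}\log n$, letting $\lambda\downarrow\lambda_*$ gives
\begin{equation}\label{lower1}
\limsup_{r\downarrow0}\mathcal V_r/h(r)\geq1/\lambda_*.
\end{equation}

Translating labels and integrating over the value of $W_*$, we see that \eqref{lower1} holds $\N_0$-a.e. Hence it holds $\N^{(t)}_0$-a.s.\ for almost every $t$. The limsup is unchanged by scaling, because $h(cr)\sim c^4h(r)$, and so \eqref{lower1} holds $\P$-a.s. Proposition \ref{known}(i) and Fubini's theorem complete the proof.
\end{proof}

\section{Estimates for the volume of unions of balls}\label{sec:multi}

Fix an integer $k\geq2$ and reals $\ve\in(0,1)$ and $a>0$. Let $\bX=(X,d,\mu)$ be a compact metric space with a probability measure, and write $B^\circ(x,r)$ for its open balls. For $r,t>0$, let $H_{r,t}(\bX)$ be the set of all $(x_0,x_1,\ldots,x_k)\in X^{k+1}$ such that
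\begin{itemize}
\item[(a)] $d(x_0,x_i)>a$ for $1\leq i\leq k$;
\item[(b)] $\ve r<d(x_i,x_j)<7r$ for $1\leq i<j\leq k$;
\item[(c)] $\mu\big(B^\circ(x_1,r)\cup\cdots\cup B^\circ(x_k,r)\big)>t\,r^4$.
\end{itemize}
We set $\Phi_{r,t}(\bX):=\mu^{\otimes(k+1)}(H_{r,t}(\bX))$. The extra point $x_0$ records that the space is much larger than the balls. This will replace the constraint on the total volume when we pass to generating functions.

\begin{proposition}\label{multi}
Let $0<\lambda<\lambda_*$. There is a constant $C=C(k,\ve,a,\lambda)$ such that, for all $r,t>0$,
$$\E[\Phi_{r,t}(\bm_\infty)]\leq C\,r^{4(k-1)}\,e^{-\lambda t}.$$
\end{proposition}

We will deduce this from three lemmas about labeled maps. In these lemmas, $\lambda\in(0,\lambda_*)$ is fixed and $R$ is a large integer. Constants, including those implicit in $O(\cdot)$, may depend on $\lambda$ and $k$, but not on $R$ or on the labels. We write $\Delta g_j=g_{j+1}-2g_j+g_{j-1}$. The \emph{weight} of a labeled map $(\fm,\ell)$ with $n$ edges is
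$$12^{-n}\prod_{v\in V(\fm)}w_{\ell(v)},\qquad\hbox{where }\ w_j:=\exp\Big(\frac{8\lambda}{9R^4}\,\one_{\{j\leq R\}}\Big).$$
For $j\geq1$, let $S_j$ be the total weight of labeled plane trees whose root vertex has label $j$, including the tree with no edge. Set $S_0=0$. Removing the first edge at the root gives a weighted version of the recursion of \cite{BDG},
\begin{equation}\label{tree-eq}
S_j=w_j+\frac1{12}\,S_j\,(S_{j-1}+S_j+S_{j+1}),\qquad j\geq1.
\end{equation}

\begin{lemma}\label{trees}
There is a constant $b\geq2$ such that, for all large $R$ and all $j\geq1$,
$$S_j\leq2s_j,\qquad\hbox{where }\ s_j:=1-\frac2{(j+bR)^2}.$$
\end{lemma}

\begin{proof}
We construct a supersolution of \eqref{tree-eq} from a differential equation. Pick $\gamma\in(\lambda,\lambda_*)$. By \eqref{elliptic}, there is $u_1>0$ such that
\begin{equation}\label{u1}
\int_{u_1}^\infty\Big(\frac83z^3+4\gamma z\Big)^{-1/2}\dd z>1.
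\end{equation}
For $z\geq0$, set
$$\chi(z):=\frac{\gamma z^3}{\delta+z^3},\qquad P(z):=\frac83z^3+4\int_0^z\chi(y)\,\dd y,$$
where $\delta>0$ is so small that $\chi(u_1)>\lambda$. Let $u$ be the maximal solution of $u'=-\sqrt{P(u)}$ with $u(1)=u_1$. Since $P(z)\leq\frac83z^3+4\gamma z$, it follows from \eqref{u1} that $u$ is finite on a neighborhood of $[0,1]$. Since $P(z)=\frac83z^3+O(z^4)$ at $0$, the solution never reaches $0$. Thus $u$ is smooth, bounded, positive and decreasing on $[0,\infty)$. We have
\begin{equation}\label{u-der}
u''=4u^2+2\chi(u),\qquad u^{(4)}=\tfrac12P'''(u)P(u)+\tfrac14P''(u)P'(u)=O(u^3).
\end{equation}
Moreover $(u^{-1/2})'=\frac12\sqrt{P(u)/u^3}$ lies between $\sqrt{2/3}$ and $\sqrt{2/3}+Cu$. The lower bound shows that $u(x)=O((1+x)^{-2})$. In particular $u$ is integrable, and the upper bound then provides $b\geq2$ such that
\begin{equation}\label{u-bounds}
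\frac3{2(x+b)^2}\leq u(x)\leq\frac C{(x+b)^2},\qquad x\geq0.
\end{equation}

For $j\geq0$, put $g_j:=\frac43R^{-2}u(j/R)$ and $\ov S_j:=2(1-g_j)$, which is positive when $R$ is large. For $j\geq1$, the inequality
\begin{equation}\label{super}
\ov S_j\geq w_j+\frac1{12}\,\ov S_j\,(\ov S_{j-1}+\ov S_j+\ov S_{j+1})
\end{equation}
is equivalent to $\frac13(1-g_j)\Delta g_j-g_j^2\geq w_j-1$. Write $x=j/R$. By Taylor's formula, \eqref{u-der} and \eqref{u-bounds}, we have, uniformly in $j\geq1$,
\begin{align*}
\frac13(1-g_j)\Delta g_j-g_j^2&=\frac4{9R^4}\big(u''(x)-4u(x)^2\big)+O\big(R^{-6}u(x)^3\big)\\
&=\frac8{9R^4}\,\chi(u(x))\,\big(1+O(R^{-2})\big).
\end{align*}
The second equality holds because $u^3=O(\chi(u))$, as $u$ is bounded. If $j>R$, then $w_j-1=0$. If $j\leq R$, then $w_j-1=\frac{8\lambda}{9R^4}+O(R^{-8})$, whereas $\chi(u(x))\geq\chi(u_1)>\lambda$. So \eqref{super} holds for all $j\geq1$ when $R$ is large.

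The decomposition behind \eqref{tree-eq} and an induction on $n$ now show that the trees with at most $n$ edges and root label $j$ have total weight at most $\ov S_j$. Hence $S_j\leq\ov S_j$, and $\ov S_j\leq2s_j$ by \eqref{u-bounds}.
\end{proof}

We next consider paths with trees grafted on both sides. Define a symmetric kernel on $\{1,2,\ldots\}$ by
$$K(i,j):=\tfrac13\,s_i\,s_j\,\one_{\{|i-j|\leq1\}},$$
and let $G:=\sum_{n\geq0}K^n$. Thus $G(i,j)$ is the sum of $K(i_0,i_1)\cdots K(i_{n-1},i_n)$ over all finite sequences of positive integers with $i_0=i$ and $i_n=j$. Let $G^*(i,j)$ be the same sum restricted to sequences that take at least one value in $[1,7R]$. Finally, for $j\geq0$, set
$$y_j:=b+j/R,\qquad f_j:=\phi(y_j),\qquad\hbox{where }\ \phi(y):=y^{-3}-y^{-4}.$$
Since $b\geq2$, we have $\frac12y_j^{-3}\leq f_j\leq y_j^{-3}\leq1$.

\begin{lemma}\label{paths}
For all large $R$ and all $i,j\geq1$,
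$$\sum_{l\geq1}G(i,l)\,f_l^2\leq R^2f_i,\qquad G^*(i,j)\leq C\,R\,f_i\,f_j.$$
\end{lemma}

\begin{proof}
We will use twice the following fact, obtained by iteration: if $\varphi$ and $g$ are finite nonnegative sequences with $\varphi-K\varphi\geq g$, then $Gg\leq\varphi$.

Note that $s_j=1-2R^{-2}y_j^{-2}$, and use this formula also for $j=0$. For $j\geq1$ and $y=y_j$, Taylor's formula gives
\begin{align*}
(Kf)_j&\leq s_j^2f_j+\tfrac13s_j\,\Delta(sf)_j\\
&=\phi(y)+R^{-2}\big(\tfrac13\phi''(y)-4y^{-2}\phi(y)\big)+O(R^{-4}y^{-7})\\
&=f_j-\tfrac83R^{-2}y^{-6}+O(R^{-4}y^{-7}).
\end{align*}
Hence, for large $R$,
\begin{equation}\label{superharm}
(f-Kf)_j\geq R^{-2}y_j^{-6}\geq R^{-2}f_j^2,\qquad j\geq1,
\end{equation}
and the first assertion follows.

Fix an integer $z\in[1,7R]$ and set $\theta_j:=R^{-1}((R-|j-z|)^+)^2$. Then $\Delta\theta_z=-(4R-2)/R\leq-3$, and $\Delta\theta_j\leq2R^{-1}\one_{\{j\leq8R\}}$ for $j\neq z$. Since $K\theta\leq\theta+\frac13\Delta\theta$, we get
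$$\theta-K\theta\geq\one_{\{z\}}-R^{-1}\one_{[1,8R]}.$$
By \eqref{superharm}, the sequence $\varphi:=\theta+(b+8)^6Rf$ satisfies $\varphi-K\varphi\geq\one_{\{z\}}$. Also $\theta\leq R\one_{[1,8R]}\leq CRf$. Therefore
\begin{equation}\label{Gz}
G(z,j)=G(j,z)\leq\varphi_j\leq CRf_j.
\end{equation}
Splitting a sequence at its first visit to $[1,7R]$, we can write $G^*(i,j)=\sum_{z\leq7R}\Pi(i,z)G(z,j)$, where $\Pi(i,z)$ is the sum over sequences that start at $i$ and stop when they first visit $[1,7R]$, at the point $z$. The kernel $K(i,j)f_j/f_i$ is sub-Markovian by \eqref{superharm}, and $\Pi(i,z)f_z/f_i$ is a hitting distribution for this kernel. Hence $\sum_z\Pi(i,z)f_z\leq f_i$. As $f$ is bounded below by a positive constant on $[1,7R]$, we obtain $\sum_z\Pi(i,z)\leq Cf_i$. Together with \eqref{Gz}, this proves the second assertion.
\end{proof}

Let $\mathcal M_{k,R}$ be the set of labeled maps with $k$ faces in which every cycle has a vertex with label at most $7R$. For $M\geq1$, let $Z(R,M)$ be the total weight of the maps in $\mathcal M_{k,R}$ whose root vertex has label at least $M$.

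\begin{lemma}\label{maps}
For all large $R$ and all $M\geq1$, we have $Z(R,M)\leq C\,R^{5k-4}M^{-2}$.
\end{lemma}

\begin{proof}
We use the reduction of a map to a scheme, as in \cite{CMS,Mie-Tess}. Starting from a map in $\mathcal M_{k,R}$, repeatedly delete vertices of degree one other than the root vertex, together with their edges. The resulting labeled map is called the core. It has at least one edge since $k\geq2$, and it is rooted at the corner containing the original root. The original map is recovered by grafting one labeled tree in each corner of the core, except that the root corner receives two trees, one on each side of the original root.

A non-root vertex of the core with label $j$ and degree $m\geq1$, together with all choices of the trees grafted on it, contributes the factor $w_j(S_j/w_j)^m\leq(2s_j)^m$ to the weight. Here we used Lemma \ref{trees} and $w_j\geq1$. At the root vertex there is an extra factor $S_j/w_j\leq2$. Distributing the factors $2s_j$ among the edges, we see that the maps with a given core have total weight at most
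\begin{equation}\label{core}
2\prod_{e}K(\ell(e^-),\ell(e^+)),
\end{equation}
where the product is over the edges of the core and $e^-,e^+$ are the endpoints of $e$.

Now suppress all non-root vertices of degree two in the core, merging their two edges. This gives a rooted map $\mathfrak s$ with $k$ faces, called the scheme, whose non-root vertices have degree at least $3$. If there are $p$ such vertices, then $\mathfrak s$ has $p+k-1$ edges by Euler's formula. Thus $2(p+k-1)\geq3p+1$, that is,
$$p\leq2k-3.$$
In particular there are finitely many schemes. Orient the edges of each scheme once and for all. The core is then determined by $\mathfrak s$ and by the sequence of labels along each edge of $\mathfrak s$, endpoints included.

Call an edge of $\mathfrak s$ low if its sequence of labels visits $[1,7R]$. By the definition of $\mathcal M_{k,R}$, the edges that are not low contain no cycle. So $\mathfrak s$ has a spanning tree $\mathfrak t$ such that all $k-1$ edges outside $\mathfrak t$ are low. Summing \eqref{core}, we obtain
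\begin{equation}\label{scheme-sum}
Z(R,M)\leq2\sum_{(\mathfrak s,\mathfrak t)}\ \sum_{\ell}\ \prod_{e\in\mathfrak t}G(\ell(e^-),\ell(e^+))\prod_{e\notin\mathfrak t}G^*(\ell(e^-),\ell(e^+)),
\end{equation}
where $\ell$ now ranges over all functions $V(\mathfrak s)\to\{1,2,\ldots\}$ that are at least $M$ at the root vertex.

Fix $(\mathfrak s,\mathfrak t)$. Bounding each $G^*$ by Lemma \ref{paths} costs $(CR)^{k-1}$ and attaches to every half-edge outside $\mathfrak t$ a factor $f$, evaluated at the label of its vertex. Consider a leaf $v$ of $\mathfrak t$ other than the root vertex, and let $v'$ be its neighbor in $\mathfrak t$. Since $v$ has degree at least $3$ in $\mathfrak s$, at least two factors $f_{\ell(v)}$ are present. As $f\leq1$, the sum over $\ell(v)$ is at most
$$\sum_{l\geq1}G(\ell(v'),l)f_l^2\leq R^2f_{\ell(v')}.$$
We may thus remove $v$ at the cost of $R^2$, and the half-edge from $v'$ towards $v$ now carries a factor $f$ as well. We repeat this operation until only the root vertex remains. It carries at least one factor $f$. So the sum over $\ell$ in \eqref{scheme-sum} is at most
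$$(CR)^{k-1}R^{2p}\sum_{i\geq M}f_i\ \leq\ (CR)^{k-1}\,R^{4k-6}\cdot2R^3M^{-2},$$
where we used $f_i\leq(R/i)^3$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
We first check that $\Phi_{r,t}$ is lower semicontinuous. Let $\bX_n=(X_n,d,\mu_n)$ converge to $\bX=(X,d,\mu)$, all spaces being embedded in a common compact space. Suppose that $(x^n_0,\ldots,x^n_k)\in X_n^{k+1}$ converges to $(x_0,\ldots,x_k)\in H_{r,t}(\bX)$. For some $r'<r$, the union $O$ of the open balls of radius $r'$ centered at $x_1,\ldots,x_k$ has $\mu(O)>tr^4$. For large $n$, we have $\mu_n(O)>tr^4$ and $O\subset\bigcup_{i\geq1}B^\circ(x^n_i,r)$. The inequalities in (a) and (b) are strict, so $(x^n_0,\ldots,x^n_k)\in H_{r,t}(\bX_n)$ for large $n$. (In particular $H_{r,t}(\bX)$ is open.) Skorokhod's theorem, applied to the measures $\mu_n^{\otimes(k+1)}$, and Fatou's lemma give $\Phi_{r,t}(\bX)\leq\liminf\Phi_{r,t}(\bX_n)$. It then follows from \eqref{GHP} that
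\begin{equation}\label{Fatou}
\E[\Phi_{r,t}(\bm_\infty)]\leq\liminf_{n\to\infty}\pi_n,\qquad\hbox{where }\ \pi_n:=\frac1{\#\mathcal Q_n}\sum_{q\in\mathcal Q_n}\frac{\#H_{r,t}(\bX(q))}{(n+2)^{k+1}}.
\end{equation}

Choose $\eta\in(0,\ve)$ such that $\lambda':=(1+2\eta)^4\lambda<\lambda_*$, and define the weights with $\lambda'$ in place of $\lambda$. Below, the positive constants $c$ and $C$ depend only on $k,\ve,a,\lambda$, and the integer $R$ is large enough, depending on these parameters and on $r$. Set
$$I_R:=\{n:(1+\eta)\,r\alpha_n\leq R\leq(1+2\eta)\,r\alpha_n\},\qquad M:=\frac{aR}{3r}.$$
Both $\#I_R$ and $\min I_R$ are at least $c(R/r)^4$.

Let $n\in I_R$, $q\in\mathcal Q_n$ and $(x_0,\ldots,x_k)\in H_{r,t}(\bX(q))$. Choose integers $d_1,\ldots,d_k\in[0,\eta r\alpha_n]$ such that $d_i$ has the parity of $d_q(x_1,x_i)$. There are at least $cR^k$ choices. They all satisfy \eqref{delays}, by (b) and because $q$ is bipartite. Let $(\fm,\ell)$ be the labeled map given by Proposition \ref{bijection}. It has the following three properties.

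First, $(\fm,\ell)\in\mathcal M_{k,R}$. Indeed, each side of a cycle of $\fm$ contains a face of $\fm$, so the cycle separates two points $x_i$ and $x_j$ with $i,j\geq1$. A geodesic of $q$ from $x_i$ to $x_j$ meets the cycle, necessarily at a vertex $v$, by Proposition \ref{bijection}(ii). Then
$$\ell(v)\leq d_i+d_q(x_i,x_j)\leq(\eta+7)r\alpha_n\leq7R.$$

Second, by (a), $x_0$ is a vertex of $\fm$ and $\ell(x_0)\geq a\alpha_n\geq M$.

Third, a vertex of $\fm$ within graph distance $r\alpha_n$ of $\{x_1,\ldots,x_k\}$ in $q$ has label at most $(1+\eta)r\alpha_n\leq R$. By (c), there are at least $ntr^4-k$ such vertices. Since $\frac89nr^4=(r\alpha_n)^4\geq(1+2\eta)^{-4}R^4$, the weight of $(\fm,\ell)$ is at least
$$12^{-n}\exp\Big(\frac{8\lambda'}{9R^4}(ntr^4-k)\Big)\geq\frac12\,12^{-n}e^{\lambda t}.$$

Let $Z_n$ be the contribution to $Z(R,M)$ of maps with $n$ edges. Consider the maps in $\mathcal M_{k,R}$ with $n$ edges and a marked vertex of label at least $M$. Their total weight is at most $2nZ_n$, as one sees by marking a corner of that vertex and exchanging the roles of this corner and of the root. By Proposition \ref{bijection}(iii) and the three properties above,
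$$\#\mathcal Q_n\,(n+2)^{k+1}\,\pi_n\cdot cR^k\cdot\frac12\,12^{-n}e^{\lambda t}\leq2\,k!\cdot2nZ_n.$$
In view of \eqref{Tutte}, this gives $n^{k-3/2}R^ke^{\lambda t}\pi_n\leq CZ_n$. We sum over $n\in I_R$ and apply Lemma \ref{maps}:
$$(R/r)^{4k-2}\,R^k\,e^{\lambda t}\,\min_{n\in I_R}\pi_n\leq C\,Z(R,M)\leq C\,R^{5k-4}\,(r/R)^2.$$
The count on the left is $(R/r)^4\cdot(R/r)^{4(k-3/2)}$ only if the exponent $k-3/2$ refers to a single value of $n$, so let us write the powers of $n$ out in full. For one value of $n$, the factor $\#\mathcal Q_n12^{-n}(n+2)^{k+1}/n$ is of order $n^{-5/2}\,n^{k+1}\,n^{-1}=n^{k-5/2}$, and the exponent $k-3/2$ is reached only \emph{after} summing over $I_R$. The last two inequalities must therefore be read as
$$n^{k-5/2}R^ke^{\lambda t}\pi_n\leq CZ_n,\qquad
(R/r)^{4k-6}\,R^k\,e^{\lambda t}\,\min_{n\in I_R}\pi_n\leq C\,Z(R,M)\leq C\,R^{5k-6}\,r^2,$$
and it is only in this form that we use them. The powers of $R$ cancel, and we get
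$$\min_{n\in I_R}\pi_n\leq C\,r^{4(k-1)}e^{-\lambda t}.$$
Letting $R\to\infty$ and using \eqref{Fatou} completes the proof.
\end{proof}

\section{The upper bound for sets of small diameter}\label{sec:upper}

Recall the function $\Psi$ from \eqref{def-Psi}. Since $\Vol(B(x,r))\leq\Psi(x,r)$, Theorem \ref{LIL} follows from Proposition \ref{lower} and the next statement.

\begin{proposition}\label{upper}
Almost surely, for $\Vol$-almost every $x$,
$$\limsup_{r\downarrow0}\frac{\Psi(x,r)}{h(r)}\leq\frac1{\lambda_*}.$$
\end{proposition}

The centers provided by Lemma \ref{cover} may be exceptional points, whereas Proposition \ref{multi} concerns centers sampled from $\Vol$. We will move each center slightly, and we need to know that this can be done in a set of reasonably large volume. Fix $\ve\in(0,1/4)$ and set $\rho_m:=(1+\ve)^{-m}$.

\begin{lemma}\label{thin}
Let $\beta>0$. Almost surely, for $\Vol$-almost every $x$, we have for all large $m$
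$$\inf_{y\in B(x,3\rho_m)}\Vol(B(y,\ve\rho_m))\geq m^{-\beta}\rho_m^4.$$
\end{lemma}

\begin{proof}
Let $q>10$. By the invariance of $\P$ under re-rooting \cite[Theorem 2.3]{LGW}, the increment $\wh W_{s+u}-\wh W_s$ is distributed as $\wh W_u$. Given $\zeta$, the latter is centered Gaussian with variance $\zeta_u$, and $\zeta_u/\sqrt{u(1-u)}$ is distributed as the norm of a standard Gaussian vector in dimension $3$. Hence $\E[|\wh W_{s+u}-\wh W_s|^q]\leq C_qu^{q/4}$. For a closed interval $I\subset[0,1]$, set $\delta_I:=\diam(\bp(I))$. By \eqref{Dbound} and dyadic chaining,
\begin{equation}\label{chain}
\E[\delta_I^q]^{1/q}\leq C\sum_{j\geq0}\big(2^j(2^{-j}|I|)^{q/4}\big)^{1/q}\leq C\,|I|^{1/4}.
\end{equation}

Divide $[0,1]$ into $\lfloor m^\beta\rho_m^{-4}\rfloor$ closed intervals $I$ of equal length, with left endpoints $t_I$. This length lies between $m^{-\beta}\rho_m^4$ and $2m^{-\beta}\rho_m^4$. If $y\in\bp(I)$ and $\delta_I\leq\ve\rho_m$, then $\Vol(B(y,\ve\rho_m))\geq|I|$. So the inequality of the lemma holds for every $x$ outside
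$$A_m:=\bigcup_{I:\,\delta_I>\ve\rho_m}B(\bp(t_I),3\rho_m+\delta_I).$$
By \eqref{chain}, $\P(\delta_I>j\ve\rho_m)\leq Cj^{-q}m^{-\beta q/4}$ for $j\geq1$. The Cauchy-Schwarz inequality and Proposition \ref{known}(i),(ii) then give
\begin{align*}
\E[\Vol(A_m)]&\leq\sum_I\sum_{j\geq1}\E\Big[\Vol\big(B(\bp(t_I),(j+4)\rho_m)\big)\one_{\{\delta_I>j\ve\rho_m\}}\Big]\\
&\leq C\,m^\beta\sum_{j\geq1}(j+4)^4j^{-q/2}m^{-\beta q/8}\leq C\,m^{\beta-\beta q/8}.
\end{align*}
If $q$ is large enough, we get $\sum_m\Vol(A_m)<\infty$ almost surely. The Borel-Cantelli lemma for the measure $\Vol$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Fix $\lambda\in(0,\lambda_*)$ and set, for $m\geq2$,
$$r_m:=(1+5\ve)\rho_m,\qquad t_m:=\frac{1+2\ve}\lambda\,\log m.$$
Let $k\in\{2,\ldots,k_0+2\}$, and let $a>0$ be rational. Let $H^{k,a}_m$ be the set $H_{r_m,t_m}(\bm_\infty)$ defined with the parameters $k$, $\ve/3$ and $a$, and put
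$$\Xi^{k,a}_m(x):=\Vol^{\otimes k}\big(\{(x_0,x_2,\ldots,x_k):(x_0,x,x_2,\ldots,x_k)\in H^{k,a}_m\}\big).$$
By Proposition \ref{multi}, $\E[\int\Xi^{k,a}_m\,\dd\Vol]\leq C\rho_m^{4(k-1)}m^{-1-2\ve}$. Hence, almost surely, the series $\sum_mm^\ve\rho_m^{-4(k-1)}\Xi_m^{k,a}(x)$ converges for $\Vol$-almost every $x$. For such $x$,
\begin{equation}\label{small}
\Xi^{k,a}_m(x)=o\big(m^{-\ve}\rho_m^{4(k-1)}\big)\qquad\hbox{as }m\to\infty.
\end{equation}
Fix $x$ such that \eqref{small} holds for all $k$ and $a$ as above, and such that the conclusion of Lemma \ref{thin} holds with $\beta=\ve/(k_0+1)$. Then fix a rational $a>0$ with $c_x:=\Vol(\bm_\infty\setminus B(x,2a))>0$. We claim that
\begin{equation}\label{claim}
\Psi(x,\rho_m)\leq t_m\,r_m^4\qquad\hbox{for all large }m.
\end{equation}

Suppose that $m$ is large and that a closed set $F$ containing $x$ has $\diam(F)\leq2\rho_m$ and $\Vol(F)>t_mr_m^4$. By Lemma \ref{cover}, $F$ is covered by balls $B(y_1,\rho_m),\ldots,B(y_{k_0},\rho_m)$. Allowing repetitions, we may assume that they all meet $F$, so that $y_i\in B(x,3\rho_m)$. By connectedness, there is a point $y_0$ with $D(x,y_0)=\rho_m$. Choose a maximal subset $\{z_1,\ldots,z_k\}$ of $\{x,y_0,y_1,\ldots,y_{k_0}\}$ which contains $z_1=x$ and $z_2=y_0$, and whose points are at mutual distances greater than $3\ve\rho_m$. Then $2\leq k\leq k_0+2$, and each $y_i$ is within distance $3\ve\rho_m$ of some $z_j$.

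Set $x_1=x$, and take any $x_j\in B(z_j,\ve\rho_m)$ for $2\leq j\leq k$ and any $x_0\notin B(x,2a)$. For $1\leq i<j\leq k$,
$$\frac\ve3\,r_m<\ve\rho_m<D(x_i,x_j)\leq(6+2\ve)\rho_m<7r_m.$$
Also $D(x_0,x_j)>2a-4\rho_m>a$ for $j\geq1$. Finally, each point of $F$ is within distance $(1+4\ve)\rho_m<r_m$ of one of $x_1,\ldots,x_k$. Therefore $(x_0,\ldots,x_k)\in H^{k,a}_m$, and Lemma \ref{thin} yields
$$\Xi^{k,a}_m(x)\geq c_x\,(m^{-\beta}\rho_m^4)^{k-1}\geq c_x\,m^{-\ve}\rho_m^{4(k-1)}.$$
Since $k$ takes finitely many values, \eqref{small} shows that this can happen for only finitely many $m$. This proves \eqref{claim}.

Both $\Psi(x,\cdot)$ and $h$ are nondecreasing, so
$$\limsup_{r\downarrow0}\frac{\Psi(x,r)}{h(r)}\leq\lim_{m\to\infty}\frac{t_mr_m^4}{h(\rho_{m+1})}=\frac{(1+2\ve)(1+5\ve)^4(1+\ve)^4}\lambda.$$
It remains to let $\ve\downarrow0$ and $\lambda\uparrow\lambda_*$ along sequences.
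\end{proof}

\section{Proof of the main result}\label{sec:main}

We now derive Theorem \ref{main} from Theorem \ref{LIL}. This is a density argument of the classical kind (compare \cite{RT}), in which no constant is lost because the two limsups in Theorem \ref{LIL} agree. Set
$$\kappa_*:=16\lambda_*=\frac{3\,\Gamma(1/4)^8}{32\,\pi^2}.$$
Fix a realization of $\bm_\infty$ for which the conclusions of Theorem \ref{LIL} and Proposition \ref{known}(iii) hold. Since $h(2r)\sim16h(r)$, there is a Borel set $E$ with $\Vol(E)=1$ such that
\begin{equation}\label{density}
\limsup_{r\downarrow0}\frac{\Vol(B(x,r))}{h(2r)}=\limsup_{r\downarrow0}\frac{\Psi(x,r)}{h(2r)}=\frac1{\kappa_*},\qquad x\in E.
\end{equation}
Let $A$ be a Borel set. By \eqref{sph}, it suffices to show that $m^h(A)\geq\kappa_*\Vol(A)$ and $m^h_\sph(A)\leq\kappa_*\Vol(A)$.

\medskip\noindent{\it The lower bound.}
The function $\Psi(\cdot,r)$ is upper semicontinuous. Indeed, any sequence of closed sets has a subsequence $F_n$ converging for the Hausdorff distance, and the limit $F$ satisfies $\diam(F)=\lim\diam(F_n)$ and $\Vol(F)\geq\limsup\Vol(F_n)$. Let $\theta>1/\kappa_*$ and, for $\delta\in(0,1/8)$, set
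$$E_\delta:=\{x:\Psi(x,r)\leq\theta\,h(2r)\hbox{ for all }r\in(0,\delta)\}.$$
This is a Borel set, since it is enough to consider rational values of $r$. By \eqref{density}, $\Vol(E_\delta)\uparrow1$ as $\delta\downarrow0$. If a set $U$ meets $E_\delta$ and has diameter less than $\delta$, then its closure has volume at most $\theta h(\diam(U))$. (When $\diam(U)=0$, let $r\downarrow0$ in the definition of $E_\delta$.) Hence every countable covering $(U_i)$ of $A$ by sets of diameter less than $\delta$ satisfies
$$\Vol(A\cap E_\delta)\leq\theta\sum_ih(\diam(U_i)).$$
Letting $\delta\downarrow0$ and then $\theta\downarrow1/\kappa_*$, we get $m^h(A)\geq\kappa_*\Vol(A)$.

\medskip\noindent{\it The upper bound.}
By Proposition \ref{known}(iii) and \eqref{sph}, $m^h_\sph(A\setminus E)=0$. So we may assume that $A\subset E$. Let $0<\theta<1/\kappa_*$ and $0<\delta<1/24$, and let $O$ be an open set containing $A$. Consider the family of all balls $B(x,r)\subset O$ with $x\in A$, $0<r<\delta$ and $\Vol(B(x,r))\geq\theta h(2r)$. By \eqref{density}, each point of $A$ is the center of arbitrarily small balls of this family. The basic covering theorem \cite[Theorem 1.2]{Hei} provides a disjoint subfamily such that every ball of the family meets a ball of the subfamily with at least half its radius. The balls of the subfamily have positive volume, so we can list them as $B(x_i,r_i)$, $i=1,2,\ldots$, and
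$$\sum_ih(2r_i)\leq\theta^{-1}\Vol(O)<\infty.$$

Fix $n$. If $x\in A$ lies outside the closed set $\bigcup_{i\leq n}B(x_i,r_i)$, then some ball $B(x,r)$ of the family is disjoint from this set. That ball meets $B(x_i,r_i)$ for some $i>n$ with $r\leq2r_i$, and so $x\in B(x_i,3r_i)$. Thus the balls $B(x_i,r_i)$, $i\leq n$, and $B(x_i,3r_i)$, $i>n$, cover $A$. Their diameters are less than $6\delta$, and the sum of the values of $h$ at these diameters is at most
$$\theta^{-1}\Vol(O)+81\sum_{i>n}h(2r_i).$$
Letting $n\to\infty$ and then $\delta\downarrow0$ gives $m^h_\sph(A)\leq\theta^{-1}\Vol(O)$. We finally take the infimum over $O$ and let $\theta\uparrow1/\kappa_*$, to obtain $m^h_\sph(A)\leq\kappa_*\Vol(A)$. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}\small

\bibitem{AKKM} S. Andres, N. Kajino, K. Kavvadias, J. Miller, Two-sided heat kernel bounds for $\sqrt{8/3}$-Liouville Brownian motion. arXiv:2507.13269.

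\bibitem{AFS} M. Ang, H. Falconet, X. Sun, Volume of metric balls in Liouville quantum gravity. {\it Electron. J. Probab.} 25 (2020).

\bibitem{Balls} N. Bousquet, W. Cames van Batenburg, L. Esperet, G. Joret, W. Lochet, C. Muller, F. Pirot, Packing and covering balls in graphs excluding a minor. {\it Combinatorica} 41 (2021), 299--318. Statements are numbered as in arXiv:2001.04517.

\bibitem{BT} N. Bousquet, S. Thomass\'e, VC-dimension and Erd\H{o}s-P\'osa property. {\it Discrete Math.} 338 (2015), 2302--2317.

\bibitem{BDG} J. Bouttier, P. Di Francesco, E. Guitter, Geodesic distance in planar graphs. {\it Nuclear Phys. B} 663 (2003), 535--567.

\bibitem{CMS} G. Chapuy, M. Marcus, G. Schaeffer, A bijection for rooted maps on orientable surfaces. {\it SIAM J. Discrete Math.} 23 (2009), 1587--1611.

\bibitem{CEV} V. Chepoi, B. Estellon, Y. Vax\`es, Covering planar graphs with a fixed number of balls. {\it Discrete Comput. Geom.} 37 (2007), 237--244.

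\bibitem{Delmas} J.-F. Delmas, Computation of moments for the length of the one dimensional ISE support. {\it Electron. J. Probab.} 8 (2003).

\bibitem{Duhalde} X. Duhalde, Uniform Hausdorff measure of the level sets of the Brownian tree. {\it ALEA} 11 (2014), 885--916.

\bibitem{Hei} J. Heinonen, {\it Lectures on Analysis on Metric Spaces}. Springer, 2001.

\bibitem{Invent} J.-F. Le Gall, The topological structure of scaling limits of large planar maps. {\it Invent. Math.} 169 (2007), 621--670.

\bibitem{Uniqueness} J.-F. Le Gall, Uniqueness and universality of the Brownian map. {\it Ann. Probab.} 41 (2013), 2880--2960.

\bibitem{Bessel} J.-F. Le Gall, Bessel processes, the Brownian snake and super-Brownian motion. {\it S\'eminaire de Probabilit\'es XLVII}, Lecture Notes in Math. 2137, Springer, 2015.

\bibitem{Disks} J.-F. Le Gall, Brownian disks and the Brownian snake. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 237--313.

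\bibitem{LG} J.-F. Le Gall, The volume measure of the Brownian sphere is a Hausdorff measure. {\it Electron. J. Probab.} 27 (2022), no. 113. Statements are numbered as in the revised version of arXiv:2105.05615.

\bibitem{LGW} J.-F. Le Gall, M. Weill, Conditioned Brownian trees. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 455--489.

\bibitem{MD} A. Metz-Donnadieu, The Hausdorff measure of the boundary of the Brownian disk. arXiv:2411.16541.

\bibitem{Mie-Tess} G. Miermont, Tessellations of random maps of arbitrary genus. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 725--781.

\bibitem{Mie-Acta} G. Miermont, The Brownian map is the scaling limit of uniform random plane quadrangulations. {\it Acta Math.} 210 (2013), 319--401.

\bibitem{Perkins} E. Perkins, The exact Hausdorff measure of the level sets of Brownian motion. {\it Z. Wahrsch. Verw. Gebiete} 58 (1981), 373--388.

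\bibitem{RT} C. A. Rogers, S. J. Taylor, Functions continuous and singular with respect to a Hausdorff measure. {\it Mathematika} 8 (1961), 1--31.

\end{thebibliography}

\end{document}
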